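\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\osc}{osc}
\newcommand{\X}{\mathsf{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}

\title{Particle Gibbs Samplers Are Stable for Every Number of Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blocking and ancestor sampling are two ways of keeping the convergence rate of a particle Gibbs sampler from deteriorating as the number $n$ of observations grows. The existing guarantees require the number of particles $N$ to exceed a model-dependent threshold, and for blocking they also require a large overlap between blocks. We remove these requirements under the usual strong mixing assumptions. The blocked sampler has a rate independent of $n$ for every $N\ge2$, every fixed block length and every scan order, provided the overlap meets a minimal condition which is also necessary. The unblocked sampler with ancestor (or backward) sampling has rate $K/(K+N)$ for every $N\ge 2$, where $K$ depends only on the mixing constants. This order in $N$ is optimal, and it improves on the order $N^{-1/2}\log^2N$ previously known for large $N$. The worst-case mixing time of this sampler is therefore of order $1+\log n/\log N$ for all $n$ and $N$.
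\end{abstract}

\section{Introduction}

Consider a hidden Markov model (HMM) with latent states $X_1,\dots,X_n$ in a general state space, and fix a record of observations $y_{1:n}$. Much of the inference for such a model reduces to sampling from the \emph{joint smoothing distribution} (JSD) $\phi$, the law of $X_{1:n}$ given the observations. The \emph{particle Gibbs} (PG) kernel of \citet{ADH} runs a particle filter with $N$ particles, one of them pinned to the current trajectory, and selects a new trajectory from the output. It leaves $\phi$ invariant and, under standard conditions, is uniformly ergodic \citep{CS,LDM,ALV}. In general, however, $N$ must be proportional to $n$ for the rate to stay away from one, and an iteration then costs of order $n^2$.

Two modifications restore a linear cost. \citet{SLM} apply the PG kernel to overlapping blocks of states, and obtain a rate independent of $n$ when the overlap is large and $N$ is large relative to the block length. Alternatively, one can keep a single block and redraw the ancestry of the particles, by backward sampling \citep{W} or by ancestor sampling \citep{LJS}. For the filter considered here these two devices define the same kernel, which we call PGAS. Its rate is known to be independent of $n$ when $N$ is large enough \citep{LSV,KLSV}.

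These analyses rest on couplings that contract once $N$ is large, and they give no stability guarantee below the threshold. This leaves two questions. Is the threshold a property of the samplers, or only of the proofs? And how quickly does the rate of PGAS improve with $N$? We show that there is no threshold, and that the rate is of order $1/N$.

\subsection{Summary of main results and related work}

Let $\cP$ be the kernel of one complete sweep. We prove bounds of the form
\[
|\mu\cP^kf-\phi f|\le C\lambda^k\sum_{i=1}^n\osc_i(f)
\]
for all initial laws $\mu$, with $C$ and $\lambda<1$ independent of $n$. The assumptions on the model are those of \citet{SLM}, which require mixing only after $h$ steps of the latent chain.

For blocks of length at most $L$ that overlap in at least $h-1$ indices, Theorem~\ref{thm:block} gives
\[
\lambda=1-e^{-c(1+L/N)}\qquad\text{for every }N\ge2 .
\]
When $h=1$ no overlap is needed, so single-site updates with two particles are already stable. For unblocked PGAS, Theorem~\ref{thm:pgas} gives
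\[
\lambda=K/(K+N)\qquad\text{for every }N\ge2 .
\]
Proposition~\ref{prop:sharp} shows that the overlap $h-1$, the exponent $L/N$ and the order $1/N$ cannot be improved.

The closest earlier results are Theorem~8 of \citet[arXiv version 1]{SLM} and Theorem~1 of \citet{KLSV}. The latter assumes $h=1$ and $N\ge N_{\min}$, and bounds the total variation error of PGAS after $k$ iterations by $n(CN^{-1/2}\log^2N)^k$. It improves the linear mixing time bound of \citet{LSV}, leaves the correct order in $N$ open, and is to our knowledge the best previous bound. More recent work studies variants of the backward pass \citep{Cor} and the automatic choice of $N$ \citep{LV}.

For small $N$ we do not look for a contracting coupling. We observe that, with a probability independent of $n$, a sweep \emph{ignores} a given stretch of its input, and we show that this forces relative entropy to decay. Comparison with an erasure channel is a standard device in information theory \citep{PW}, and \citet{MT} use entropy decay caused by noise for finite-state systems with a product invariant law. Our entropy inequality is of the Shearer type studied by \citet{CP}, and rests on the two-block estimate of \citet{Cesi} and \citet{DPP}. \citet{BR} obtain logarithmic mixing of systematic scans from entropy inequalities, for exact single-site updates on finite spaces. Our passage to local bounds uses finite speed of propagation, in the tradition of \citet{HS}.

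For large $N$ we refine the joint maximal coupling of \citet{KLSV}; see also \citet{KLSVf}. We arrange that few particles differ even when the coupling fails, and we control the result with the Lyapunov argument of \citet{HM}.

Section~\ref{sec:setup} defines the model and the samplers, and Section~\ref{sec:main} states the main results. Section~\ref{sec:proof} derives them from several intermediate results, which are proved in the appendices.

\section{The Model and the Samplers}\label{sec:setup}

\subsection{Hidden Markov models}

Let $\X$ be a standard Borel space and $I=\{1,\dots,n\}$. The state $X_1$ has an arbitrary law $\nu_1$. For $t\ge2$, the state $X_t$ has density $m_t(X_{t-1},\cdot)$ with respect to a probability measure $\nu$. Let $g_t>0$ be the likelihood of $y_t$. With the conventions $m_1=m_{n+1}\equiv1$ and $\nu_t=\nu$ for $t\ge2$, the JSD is
\[
\phi(\rmd x)\propto\prod_{t=1}^n m_t(x_{t-1},x_t)\,g_t(x_t)\,\nu_t(\rmd x_t).
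\]
Write $m_{s,t}$ for the prior transition density from time $s$ to time $t$. The following assumptions are in force throughout.
\begin{itemize}
\item[(S-1)] There are an integer $h\ge1$ and constants $0<\sigma_-\le1\le\sigma_+$ such that $m_t\le\sigma_+$ for all $t$, and $m_{t,t+h}\ge\sigma_-$ for $1\le t\le n-h$.
\item[(S-2)] There is $G<\infty$ such that $\sup g_t\le G\inf g_t$ for all $t$.
\end{itemize}
We rescale so that $1\le g_t\le G$. A \emph{model constant} is a number depending only on $(h,\sigma_-,\sigma_+,G)$.

\subsection{Blocking schemes}

We consider blocks $J_1,\dots,J_d$ that satisfy the following conditions.
\begin{itemize}
\item[(B-1)] The blocks are intervals covering $I$, and both $\min J_j$ and $\max J_j$ increase strictly with $j$.
\item[(B-2)] $\max J_{j-1}+1<\min J_{j+1}$ for $1<j<d$.
\item[(B-3)] $|J_j\cap J_{j+1}|\ge h-1$ for $1\le j<d$.
\end{itemize}
Let $L=\max_j|J_j|$, and let $\phi^J_x$ be the conditional law of $X_J$ under $\phi$ given that $X=x$ outside $J$. A \emph{sweep} updates every block once, in an arbitrary fixed order. This includes the left-to-right and the parallel (odd--even) schemes of \citet{SLM}.

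\subsection{Particle Gibbs with and without ancestor sampling}

Let $N\ge2$. The kernel $Q^J$ updates the interval $J=\{s,\dots,u\}$ of the current trajectory $x$ as follows.
\begin{enumerate}
\item Set $X_t^N=x_t$ for $t\in J$. This is the \emph{reference} particle. Draw $X_s^i$, $i<N$, independently from $m_s(x_{s-1},\cdot)\nu_s$.
\item For $t=s+1,\dots,u$, and independently for $i<N$, draw an ancestor $A_t^i=j$ with probability proportional to $g_{t-1}(X_{t-1}^j)$. Then draw $X_t^i$ from $m_t(X_{t-1}^{A_t^i},\cdot)\nu$.
\item For the same $t$, set $A_t^N=N$. If \emph{ancestor sampling} is used, draw instead $A_t^N=j$ with probability proportional to $g_{t-1}(X_{t-1}^j)m_t(X_{t-1}^j,x_t)$.
\item Select an index $j$ with probability proportional to $g_u(X_u^j)m_{u+1}(X_u^j,x_{u+1})$, and replace $x_J$ by the ancestral line of $X_u^j$.
\end{enumerate}
If all the weights in a draw vanish, the index $N$ is chosen. Both versions leave $\phi$ invariant \citep{ADH,LJS}. The \emph{blocked sampler} is a sweep of these kernels, in either version. \emph{PGAS} is $Q^I$ with ancestor sampling. An update \emph{refreshes} the index $t\in J$ if the selected line passes through a non-reference particle at time $t$.

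\section{Main Results: Stability for Every Number of Particles}\label{sec:main}

\subsection{Preliminaries and notation}

For bounded measurable $f:\X^n\to\mathbb R$, let $\osc_i(f)$ be the supremum of $|f(x)-f(z)|$ over pairs that differ only at index $i$. Then
\begin{equation}\label{eq:osc}
|f(x)-f(z)|\le\sum_i\osc_i(f)\,\I\{x_i\ne z_i\}.
\end{equation}
We write $\tv{\mu-\mu'}=\sup_A|\mu(A)-\mu'(A)|$, and $\Ent(\mu\mid\phi)$ for relative entropy.

Put $\kappa=G^{h-1}\sigma_+/\sigma_-$. Integrating out $h-1$ consecutive states gives the weight
\begin{equation}\label{eq:q}
q_t(x_t,x_{t+h})=\int m_{t+1}(x_t,x_{t+1})\prod_{r=t+1}^{t+h-1}g_r(x_r)m_{r+1}(x_r,x_{r+1})\nu(\rmd x_r)\ \in[\sigma_-,\kappa\sigma_-].
\end{equation}
Under $\phi$ the states form a Markov chain. Its $h$-step kernel from time $t$ is proportional to $q_t(x,x')b(x')\nu(\rmd x')$ for a positive function $b$. With $\pi\propto b\nu$ we therefore have
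\begin{equation}\label{eq:doeblin}
\kappa^{-1}\pi\le\phi(X_{t+h}\in\cdot\mid X_t=x)\le\kappa\pi .
\end{equation}

\subsection{Contraction of the blocked sampler}

\begin{theorem}\label{thm:block}
Assume (S-1), (S-2) and (B-1)--(B-3). Let $\cP$ be the blocked sampler with any $N\ge2$ and any scan order. For all probability measures $\mu,\mu'$ on $\X^n$, all bounded measurable $f$ and all $k\ge1$,
\begin{equation}\label{eq:main}
|\mu\cP^kf-\mu'\cP^kf|\le C\lambda^k\,\tv{\mu-\mu'}\sum_{i=1}^n\osc_i(f),
\end{equation}
with $\lambda=1-e^{-c(1+L/N)}$. Here $c$ is a model constant, and $C$ depends only on $N$, $L$ and the model constants.
\end{theorem}

\begin{remark}
\citet{SLM} require $2\alpha^{\lfloor(p+1)/h\rfloor}<1$, where $p$ is the common overlap and $\alpha<1$ is a forgetting rate. This implies (B-3), so Theorem~\ref{thm:block} applies to every configuration that they treat. Their bound has $C=1$ and is numerically better when both the overlap and $N/L$ are large. Our constants are not intended for tuning.
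\end{remark}

\subsection{Contraction of the ancestor sampling kernel}

\begin{theorem}\label{thm:pgas}
Assume (S-1) and (S-2), and let $\cP$ be PGAS. There are model constants $C$ and $K$ such that, for every $n\ge1$ and every $N\ge2$, the bound \eqref{eq:main} holds with
\[
\lambda=\frac{K}{K+N}.
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. Taking $\mu'=\phi$ and an indicator function for $f$ gives $\tv{\cP^k(x,\cdot)-\phi}\le Cn\lambda^k$. Let $t_{\rm mix}$ be the first $k$ for which this distance is at most $1/4$ for every $x$.

\begin{corollary}\label{cor:mix}
For fixed $N\ge2$ and $L$, the blocked sampler has $t_{\rm mix}=O(\log n)$. For PGAS, $t_{\rm mix}\le C(1+\log n/\log N)$ for all $n\ge1$ and $N\ge2$, where $C$ is a model constant.
\end{corollary}

In particular, two particles suffice to sample the JSD to a fixed accuracy at a total cost of $O(n\log n)$.

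\subsection{Sharpness}

The example in part (ii) below is due to \citet{KLSV}.

\begin{proposition}\label{prop:sharp}
\begin{itemize}
\item[(i)] For every $h\ge2$ there is a model satisfying (S-1) and (S-2) for which the blocked sampler is reducible, for every $N$, whenever (B-1) holds and (B-3) fails.
\item[(ii)] Let $\nu_1=\nu$ be uniform on $[0,1]$ and $m_t=g_t\equiv1$. For PGAS, \eqref{eq:main} forces $\lambda\ge1/N$, and $t_{\rm mix}\ge\frac12(1+\log n/\log N)$.
\item[(iii)] In the same model, for the blocked sampler without ancestor sampling and with $|J_1|=L$, \eqref{eq:main} forces $\lambda\ge1-e^{-L/N}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $U_t$ be independent fair bits, $X_t=(U_{t-h+1},\dots,U_t)$ and $g_t\equiv1$. With $\nu$ uniform, $m_t\le2^{h-1}$ and $m_{t,t+h}=1$. Suppose that $|J_j\cap J_{j+1}|\le h-2$, and put $t=\min J_{j+1}-1$ and $t'=\max J_j+1$. Then $0<t'-t<h$, so $U_t$ is a component of both $X_t$ and $X_{t'}$. No block contains both $t$ and $t'$, and updates preserve the support of $\phi$. Hence $U_t$ never changes.

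(ii) PGAS keeps each coordinate independently with probability $1/N$, and otherwise redraws it uniformly. For $x=(0,\dots,0)$ and $f(z)=\I\{z_1=0\}$ we get $\cP^kf(x)-\phi f=N^{-k}$. Also $\tv{\cP^k(x,\cdot)-\phi}=1-(1-N^{-k})^n$, which exceeds $1/4$ unless $N^k>n$.

(iii) Use the same $x$ and $f$. The first coordinate changes in a sweep only if the line selected in $J_1$ avoids the reference throughout. This has probability $(1-1/N)^L\le e^{-L/N}$.
\end{proof}

\section{Proof of the Contraction Theorems}\label{sec:proof}

We begin with a result that applies to any $\phi$-invariant kernel. Fix a model constant $\ell\ge2h$, an integer, such that
\begin{equation}\label{eq:ell}
\eta:=\kappa^2(1-1/\kappa)^{\lfloor\ell/h\rfloor-1}\le\frac1{2\ell+3}.
\end{equation}
For $a\in I$ define the \emph{window} $W_a=\{a,\dots,a+\ell-1\}\cap I$.
\begin{itemize}
\item[(A-1)] For each residue class modulo $\ell+1$ there are a random element $\omega$ and a measurable map $F$ such that $F(x,\omega)\sim\cP(x,\cdot)$ for all $x$. For each $a\in I$ in the class, there is an event of probability at least $\epsilon$ on which $F(\cdot,\omega)$ does not depend on $x_{W_a}$.
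\end{itemize}

\begin{theorem}\label{thm:entropy}
If $\phi\cP=\phi$ and (A-1) holds, then for every $\mu$,
\[
\Ent(\mu\cP\mid\phi)\le\Big(1-\frac{\epsilon}{2\ell+2}\Big)\Ent(\mu\mid\phi).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:entropy}.
\end{proof}

A deterministic start may have infinite relative entropy, and \eqref{eq:main} must hold for local functions without a factor $n$. Two further properties deal with these points.
\begin{itemize}
\item[(A-2)] From any state, each index is refreshed during a sweep with probability at least $\theta$.
\item[(A-3)] The set $I$ is divided into consecutive intervals, called \emph{cells}. A sweep is carried out by one update rule per cell. The rules are driven by independent noises $\omega_j$, each containing a Bernoulli($\theta$) \emph{flag} $B_j$. If $B_i=B_{i'}=1$, then the new values on the cells strictly between $i$ and $i'$ are determined by the old values, noises and rules of cells $i,\dots,i'$. The same holds when either flagged cell is replaced by the corresponding end of $I$.
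\end{itemize}

\begin{lemma}\label{lem:regen}
Both samplers satisfy (A-1) with $\epsilon=\theta^{\ell+2}$, (A-2) and (A-3), with the following choices.
\begin{itemize}
\item[(i)] For the blocked sampler, the cells are $J_j\setminus J_{j-1}$ (with $J_0=\emptyset$), and
$\theta=G^{-1}\kappa^{-5}\{(N-1)/(N+2G\kappa)\}^L$.
\item[(ii)] For PGAS, the cells have length $\ell+1$, except that the last may be shorter, and
$\theta=(NG)^{-(\ell+N)}\sigma_-^2/\sigma_+$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:regen}.
\end{proof}

\begin{proposition}\label{prop:tv}
For either sampler, put $\lambda_0=\{1-\theta^{\ell+2}/(2\ell+2)\}^{1/5}$. Then
\[
\tv{\cP^k(x,\cdot)-\phi}\le Cn\lambda_0^k
\]
for all $x$ and $k$, where $C$ depends only on $N$, $\theta$ and the model constants.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:tv}.
\end{proof}

The last ingredient is a one-step estimate for PGAS with many particles.

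\begin{proposition}\label{prop:large}
There are model constants $C$, $N_0$ and $\rho<1$ such that PGAS with $N\ge N_0$ satisfies
\[
\osc_s(\cP f)\le\frac CN\sum_{i=1}^n\rho^{|i-s|}\osc_i(f),\qquad s\in I.
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:large}.
\end{proof}

We now combine these results.

\begin{proof}[Proof of Theorem~\ref{thm:block}]
The argument applies to both samplers. Fix $k$ and an integer $\Lambda\ge1$. Let $U$ be uniform modulo $\Lambda$ and independent of the noises. Cut $I$ between cells $j$ and $j+1$ whenever $j\equiv U$.

On each resulting segment $V$, consider the HMM restricted to $V$, with initial law $\nu_{\min V}$, and run the same type of sampler for it. In the blocked case its blocks are $J_j\cap V$, for the cells $j$ of $V$, in the original order. The restricted models and blocks satisfy our assumptions with the same constants. Only the rules of the cells adjacent to a cut are changed. Let $X[k]$ be the original chain, and let $\tilde X[k]$ be the chain made of the segment samplers. Start both at $x$ and drive both by the same noises.

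Fix a cell $j$ and put $l_0=r_0=j$. For $0\le i<k$, let $l_{i+1}$ be the nearest cell to the left of $l_i$ that is flagged in sweep $k-i$. Define $r_{i+1}$ in the same way to the right of $r_i$. If there is no such cell, use the first or last cell. By (A-3) and induction, $X[k]$ and $\tilde X[k]$ agree on cell $j$ unless one of the cells $l_k,\dots,r_k$ is adjacent to a cut. The increments are dominated by geometric variables, so $\E(r_k-l_k+1)\le1+2k/\theta\le3k/\theta$. Each cell is adjacent to a cut with probability at most $2/\Lambda$. Hence
\[
\Prb(X_t[k]\ne\tilde X_t[k])\le\frac{6k}{\theta\Lambda},\qquad t\in I.
\]

Given $U$, the segments of $\tilde X[k]$ are independent. Each has at most $C\Lambda$ indices. By Proposition~\ref{prop:tv}, the versions started at $x$ and at $z$ can be coupled so that each segment disagrees with probability at most $C\Lambda\lambda_0^k$. Now \eqref{eq:osc} gives
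\[
|\cP^kf(x)-\cP^kf(z)|\le\Big(\frac{12k}{\theta\Lambda}+C\Lambda\lambda_0^k\Big)\sum_i\osc_i(f).
\]
With $\Lambda=\lceil\lambda_0^{-k/2}\rceil$ the prefactor is at most $C\lambda_0^{k/3}$. Integrating over a maximal coupling of $\mu$ and $\mu'$ proves \eqref{eq:main} with
\begin{equation}\label{eq:rate}
\lambda=1-\frac{\theta^{\ell+2}}{30(\ell+1)}\ge\lambda_0^{1/3}.
\end{equation}
For the blocked sampler, Lemma~\ref{lem:regen}(i) gives $\log(1/\theta)\le C(1+L/N)$ with a model constant $C$. This yields the stated rate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pgas}]
Summing Proposition~\ref{prop:large} over $s$ gives a model constant $K_0\ge N_0$ such that
\[
\sum_s\osc_s(\cP f)\le\frac{K_0}N\sum_i\osc_i(f)\qquad\text{for }N\ge K_0 .
\]
For $N\ge2K_0$, iteration and \eqref{eq:osc} give \eqref{eq:main} with $C=1$ and rate $K_0/N\le2K_0/(2K_0+N)$. For each of the finitely many $N<2K_0$, the preceding proof gives \eqref{eq:main} with the rate \eqref{eq:rate}, which is less than one and independent of $n$. Choose $C$ and $K\ge2K_0$ large enough to cover these values of $N$.
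\end{proof}

\appendix
\section{Proofs of the Intermediate Results}

\subsection{Proof of Theorem~\ref{thm:entropy}}\label{app:entropy}

We may assume that $\Ent(\mu\mid\phi)<\infty$. For $A\subset I$, let $\Ent(A)$ be the relative entropy of the marginals of $\mu$ and $\phi$ on $A$. Put $\Ent(t\mid A)=\Ent(A\cup\{t\})-\Ent(A)$. This is the $\mu$-average of the relative entropy of the two conditional laws of $X_t$ given $X_A$. With $I_{<a}=\{1,\dots,a-1\}$ and $\Ent_t=\Ent(t\mid I_{<t})$, we have $\Ent(I)=\sum_t\Ent_t$. Convexity of relative entropy and the Markov property of $\phi$ give
\begin{equation}\label{eq:convex}
\Ent(t\mid A)\le\Ent(t\mid I_{<a})\qquad\text{if }a-1\in A\subset I_{<a}\text{ and }t\ge a.
\end{equation}

\emph{A two-site inequality.} Let $a+\ell\le n$ and condition on the states in $I_{<a}$. Let $p$ and $p'$ be the conditional laws of $(X_a,X_{a+\ell})$ under $\phi$ and $\mu$.

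By \eqref{eq:doeblin}, two values of $X_a$ give laws of $X_{a+\ell-h}$ under $\phi$ that are within $(1-1/\kappa)^{\lfloor\ell/h\rfloor-1}$ in total variation. The last $h$ steps have a density in $[\kappa^{-1},\kappa]$ with respect to a fixed measure. Hence $p=w\,(p_1\otimes p_2)$, where $p_1,p_2$ are the marginals of $p$ and $|w-1|\le\eta$.

Let $f_i=\rmd p_i'/\rmd p_i$ and $e_i=\Ent(p_i'\mid p_i)$. The variational formula for entropy gives $\Ent(p'\mid p)\ge e_1+e_2-\log p(f_1\otimes f_2)$. By Pinsker's inequality,
\[
p(f_1\otimes f_2)-1=\iint(w-1)(f_1-1)(f_2-1)\,\rmd p_1\rmd p_2\le2\eta\sqrt{e_1e_2}\le\eta(e_1+e_2).
\]
Thus $(1-\eta)(e_1+e_2)\le\Ent(p'\mid p)$. Averaging over the conditioning, and then adding the intermediate coordinates on the right, we obtain
\begin{equation}\label{eq:two}
\Ent_a+\Ent(a+\ell\mid I_{<a})\le\frac1{1-\eta}\sum_{t=a}^{a+\ell}\Ent_t .
\end{equation}

\emph{The entropy lost by erasing windows.} Define
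\[
\Gamma_a=\sum_{t=a}^{a+\ell}\Ent_t-\Ent(a+\ell\mid I_{<a}),
\]
where terms with an index above $n$ are zero. Then $\Gamma_a\ge0$, since relative entropy decreases under marginalisation. Also $\Gamma_a\ge\Ent_a-\frac\eta{1-\eta}\sum_{t=a}^{a+\ell}\Ent_t$. This follows from \eqref{eq:two} if $a+\ell\le n$, and is trivial otherwise. By \eqref{eq:ell},
\begin{equation}\label{eq:gain}
\sum_{a\in I}\Gamma_a\ge\Big(1-\frac{(\ell+1)\eta}{1-\eta}\Big)\Ent(I)\ge\tfrac12\Ent(I).
\end{equation}

Let $\mathcal A\subset I$ lie in one residue class modulo $\ell+1$, and let $S=\bigcup_{a\in\mathcal A}W_a$. Note that $a-1\notin S$ for $a\in\mathcal A$. Expand $\Ent(I\setminus S)$ by the chain rule. By \eqref{eq:convex}, the term at $t=a+\ell$ with $a\in\mathcal A$ is at most $\Ent(a+\ell\mid I_{<a})$, and every other term is at most the corresponding $\Ent_t$. Therefore
\[
\Ent(I\setminus S)\le\Ent(I)-\sum_{a\in\mathcal A}\Gamma_a .
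\]

\emph{Conclusion.} Fix a residue class, and let $\mathcal A(\omega)$ be the set of $a$ for which the event in (A-1) occurs. Then $F(x,\omega)$ depends on $x$ only through $x_{I\setminus S(\omega)}$. Joint convexity and the data processing inequality give
\[
\Ent(\mu\cP\mid\phi)=\Ent(\mu\cP\mid\phi\cP)\le\E\,\Ent(I\setminus S(\omega))\le\Ent(I)-\epsilon\sum_{a\text{ in the class}}\Gamma_a .
\]
Average over the $\ell+1$ classes and apply \eqref{eq:gain}. \qed

\subsection{Proof of Proposition~\ref{prop:tv}}\label{app:tv}

Abbreviate $m_t(x)=m_t(x_{t-1},x_t)$. Let $r_t(x,x')=\min\{1,m_t(x')/m_t(x)\}$, with $r_t=1$ if $m_t(x)=0$. Consider one update of an interval $J$, where $J=I$ for PGAS. We claim that the part of its kernel on which the refreshed set equals $R$ is at most
\begin{equation}\label{eq:dom}
(NG)^{|J|}\prod_{t\in R}m_t(x')\,\nu_t(\rmd x_t')\prod_{t\in I\setminus R}r_t(x,x')\,\delta_{x_t}(\rmd x'_t).
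\end{equation}
To see this, fix one of the at most $N^{|J|}$ index sequences for the selected line. If $t\in R$, the state $x_t'$ is drawn with density $m_t(x')$. If $t\notin R$ and $t-1\in R$, the particle $x'_{t-1}$ is chosen in step 3 or 4. The reference competes in that draw with weight at least $m_t(x)$, so the choice has probability at most $Gr_t(x,x')$. If neither $t$ nor $t-1$ is in $R$, then $r_t=1$. Bounding all remaining selection probabilities by one gives \eqref{eq:dom}.

Now compose \eqref{eq:dom} over $k$ sweeps, on the event that every index is refreshed at least once. We have $m_t(x)r_t(x,x')\le m_t(x')$. Hence the factors attached to index $t$, from its last refreshment onwards, have a product at most $m_t(z)$, where $z$ is the final state. Each earlier factor is at most $\sigma_+$ if it comes from a refreshment, and at most one otherwise. The overwritten states can then be integrated out against the probability measures $\nu_t$.

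The updated intervals have total length at most $2nk$. Summing over the refreshed sets, we find that the law of $z$ on our event is at most
\[
(2NG\sigma_+)^{2nk}\prod_tm_t(z)\nu_t(\rmd z_t)\le A^{nk}\phi(\rmd z),\qquad A=G(2NG\sigma_+)^2 .
\]
By (A-2), the complementary event has probability $p\le n(1-\theta)^k$. If $p\le1/2$, then $\cP^k(x,\cdot)=(1-p)\mu'+p\mu''$ for probability measures $\mu',\mu''$ with $\Ent(\mu'\mid\phi)\le nk\log(2A)$. Apply $k$ further sweeps. Theorem~\ref{thm:entropy}, Lemma~\ref{lem:regen} and Pinsker's inequality give
\[
\tv{\cP^{2k}(x,\cdot)-\phi}\le2n(1-\theta)^k+\sqrt{nk\log(2A)}\;\lambda_0^{5k/2}\le Cn\lambda_0^{2k}.
\]
The first inequality is trivial if $p>1/2$. Odd times follow because the distance to $\phi$ does not increase. \qed

\subsection{Proof of Proposition~\ref{prop:large}}\label{app:large}

In this section $C$, $c>0$ and $\rho<1$ are model constants that may change from line to line, and $N$ exceeds a model constant.

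Let $\F_t$ be the information in the run up to time $t$, with $\F_0$ trivial. Given $\F_t$, the non-reference particles at time $t+1$ are independent with density
\[
\zeta_{t+1}(y)=\frac{\sum_jg_t(X_t^j)m_{t+1}(X_t^j,y)}{\sum_jg_t(X_t^j)}\le\sigma_+ .
\]
Put $\zeta_1=\nu_1$. By Bayes' formula, given all the particle positions, the ancestors $A_{t+1}^i$ are independent, with
\begin{equation}\label{eq:back}
\Prb(A_{t+1}^i=j\mid\text{positions})\propto g_t(X_t^j)m_{t+1}(X_t^j,X_{t+1}^i).
\end{equation}
We may therefore generate the ancestors during the forward pass up to time $h$, generate only positions afterwards, and draw the selected line backwards from time $n$ to time $h$ using \eqref{eq:back}.

Let $\tau_r$ be the Dobrushin coefficient of this backward chain from time $r+h$ to time $r$, that is, the largest total variation distance between two rows of its transition matrix. Let $\Phi_{t,r}$ be the exact filtering map that takes a predictive law at time $t$ to the predictive law at time $r$. Put $c_0=\sigma_-/(2G^h)$. The next two lemmas are proved in Appendix~\ref{app:aux}.

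\begin{lemma}\label{lem:filter}
The following hold for every reference trajectory, whenever the times lie in $I$.
\begin{itemize}
\item[(a)] $\E[|\zeta_{t+k}(y)-\Phi_{t,t+k}(\zeta_t)(y)|^p\mid\F_{t-1}]\le C_{k,p}N^{-p/2}$ for all $y$ and $k,p\ge1$.
\item[(b)] $\tv{\Phi_{t,t+k}(\zeta)-\Phi_{t,t+k}(\zeta')}\le C\rho^k\tv{\zeta-\zeta'}$ for $k\ge h$.
\item[(c)] For $t>h$, both $\E[\nu(\zeta_t<c_0)\mid\F_{t-h-1}]$ and $\Prb(\min_j\zeta_t(X_t^j)<c_0\mid\F_{t-h-1})$ are at most $CN^{-2}$.
\item[(d)] For $r\ge h$, $\E[\tau_r\mid\F_{r-h}]\le1-c$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:couple}
For probability measures $\zeta,\tilde\zeta$ on $\X$ and $r\ge1$, there is a maximal coupling of $\zeta^{\otimes r}$ and $\tilde\zeta^{\otimes r}$ under which the expected number of unequal coordinates is at most $r\tv{\zeta-\tilde\zeta}$.
\end{lemma}

Let the references $x$ and $\tilde x$ differ only at index $s$. By \eqref{eq:osc}, it suffices to couple the two outputs so that
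\begin{equation}\label{eq:goal}
\Prb(X_i'\ne\tilde X_i')\le C\rho^{|i-s|}/N,\qquad i\in I.
\end{equation}
From now on $\F_t$ refers to both runs. Each run keeps its own conditional transition law given $\F_t$, so Lemma~\ref{lem:filter} applies to each. Let $ND_t$ be the number of indices $j$ with $X_t^j\ne\tilde X_t^j$. For $t\le h$, count instead the indices whose ancestral lines differ. Put $s'=\max(s,h)$.

\emph{Step 1: up to time $s'$.} If $s>h$, use the same particles in both runs up to time $s$, apart from the reference at time $s$. Then $D_s=1/N$, and $D_t=0$ for $t<s$.

If $s\le h$, use the same non-reference particles at time $1$. Up to time $h$, couple the ancestor indices of each non-reference particle maximally, and use the same new state when the chosen lines agree. A given non-reference line then differs at time $t+1$ with conditional probability at most $CD_t$. So $\E[D_{t+1}\mid\F_t]\le1/N+CD_t$. In both cases,
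\begin{equation}\label{eq:start}
\E[D_{s'}\mid\F_{s'-h}]\le C/N .
\end{equation}
If $n\le h$, the same construction up to time $n$ and a maximal coupling of the final selections already give \eqref{eq:goal}. We therefore assume that $n>h$.

\emph{Step 2: the rest of the forward pass.} After time $s'$, couple the $N-1$ new particles at each step by Lemma~\ref{lem:couple}. For $t\ge s'$ the value $D_t=0$ is absorbing, and $|\zeta_{t+1}-\tilde\zeta_{t+1}|\le CD_t$ pointwise. Thus
\begin{equation}\label{eq:one}
\E[D_{t+1}\mid\F_t]\le\tv{\zeta_{t+1}-\tilde\zeta_{t+1}}\le CD_t .
\end{equation}
Let $\Delta_t^2=\int(\zeta_t^{1/2}-\tilde\zeta_t^{1/2})^2\rmd\nu$. The Hellinger bound for product measures gives
\begin{equation}\label{eq:hell}
\Prb(D_{t+1}>0\mid\F_t)\le\big\{1-(1-\Delta_{t+1}^2/2)^{2N}\big\}^{1/2}\le\sqrt N\,\Delta_{t+1}.
\end{equation}
Splitting the integral according to whether $\zeta_{t+1}\ge c_0$ shows that $\Delta_{t+1}\le CD_t+C\nu(\zeta_{t+1}<c_0)^{1/2}$.

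Put $\Xi_t=\sqrt ND_t$. By \eqref{eq:one} and Lemma~\ref{lem:filter}(a,b), for $k>h$,
\[
\E[D_{t+k}\mid\F_t]\le\E[\tv{\zeta_{t+k}-\tilde\zeta_{t+k}}\mid\F_t]\le C\rho^kD_t+C_kN^{-1/2}.
\]
Fix a model constant $k>h$ with $C\rho^k\le1/2$. For a model constant $b>0$ and all $t\ge s'$, we then have
\begin{equation}\label{eq:drift}
\E[\Xi_{t+k}\mid\F_t]\le\tfrac12\Xi_t+b,\qquad
\E[\sqrt N\Delta_{t+k}\mid\F_t]\le C(\Xi_t+N^{-1/2}).
\end{equation}
The second bound uses \eqref{eq:one} and Lemma~\ref{lem:filter}(c).

On $\{\Xi_t\le8b\}$, Markov's inequality gives $\Delta_{t+k}^2\le C/N$ with conditional probability at least $1/2$. The first inequality in \eqref{eq:hell} then yields $\Prb(D_{t+k}=0\mid\F_t)\ge\vartheta$, for a model constant $\vartheta\in(0,1)$. Define
\[
V_t=\I\{D_t>0\}+\frac{\vartheta}{2b}\Xi_t .
\]
If $0<\Xi_t\le8b$, then $\E[V_{t+k}\mid\F_t]\le1-\frac\vartheta2+\frac{\vartheta}{4b}\Xi_t$. If $\Xi_t>8b$, then $\E[V_{t+k}\mid\F_t]\le1+\frac58\frac\vartheta{2b}\Xi_t$, and $\frac\vartheta{2b}\Xi_t>4\vartheta$. In both cases, and trivially when $D_t=0$,
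\[
\E[V_{t+k}\mid\F_t]\le(1-\vartheta/4)V_t .
\]

By \eqref{eq:start}--\eqref{eq:drift}, $\E[V_{s'+k}\mid\F_{s'-h}]\le CN^{-1/2}$. Moreover $D_t\le CN^{-1/2}V_t$. These two factors $N^{-1/2}$ together produce the order $1/N$. Iterating, and using \eqref{eq:one} for the intermediate times, we obtain
\begin{equation}\label{eq:fwd}
\E[D_t\mid\F_{s'-h}]\le C\rho^{t-s'}/N,\qquad\Prb(D_t>0\mid\F_{s'-h})\le C\rho^{t-s'},\qquad t\ge s'.
\end{equation}
The second bound holds because $ND_t$ is an integer.

\emph{Step 3: the backward pass.} Say that the passes \emph{agree} at time $t$ if they select the same index and this index is not counted in $D_t$. From time $n$ down to time $s'$, couple each selection maximally.

Suppose that the passes agree at time $t+1$, at the point $y$. The two weight vectors in \eqref{eq:back} coincide outside $ND_t$ entries, each of which is at most $G\sigma_+$. The first vector has sum at least $N\zeta_{t+1}(y)$. Given the forward passes, the probability of disagreement at time $t$ is therefore at most
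\[
e_t=CD_t+\I\{D_t>0,\ \min\nolimits_j\zeta_{t+1}(X_{t+1}^j)<c_0\}.
\]
For the final selection we may take $e_n=CD_n$. By \eqref{eq:fwd}, Lemma~\ref{lem:filter}(c) and the Cauchy--Schwarz inequality,
\[
\E[e_t\mid\F_{s'-h}]\le C\rho^{t-s'}/N ,
\]
with a larger $\rho<1$. The conditional probability of disagreement at a time $i\ge s'$ is at most $\sum_{t\ge i}e_t$. This proves \eqref{eq:goal} for $i\ge s'$. If $s\le h$, it also proves it for $i<h$, because agreement at time $h$ includes the ancestral lines.

Finally, let $s>h$ and $i<s$. The two particle systems coincide before time $s$, so passes that agree can be kept in agreement. While they disagree, couple their endpoints maximally over each stretch from $r+h$ to $r$, for $r=s-2h,s-4h,\dots$ with $r\ge h$. The product $\prod_{r\ge\max(i,h)}\tau_r$ over these $r$ is $\F_{s-h}$-measurable, and $\tau_{r-2h}$ is $\F_{r-h}$-measurable. Lemma~\ref{lem:filter}(d) gives
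\[
\Prb(X_i'\ne\tilde X_i')\le\E\Big[\prod_{r\ge\max(i,h)}\tau_r\,\sum_{t\ge s}e_t\Big]\le\frac CN\,\E\prod_{r\ge\max(i,h)}\tau_r\le\frac CN\rho^{s-i}.
\]
This completes the proof of \eqref{eq:goal}. \qed

\section{Additional Proofs}

\subsection{Proof of Lemma~\ref{lem:regen}}\label{app:regen}

We use the usual splitting construction. If a kernel dominates $\theta$ times a second kernel, it can be simulated by drawing a Bernoulli($\theta$) flag, using the second kernel when the flag is one, and using the residual kernel otherwise.

\subsubsection{Minorisation of a block update}

Let $J=\{s,\dots,u\}$ be a block. By (B-1)--(B-3), either $|J|\ge h$ or $u=n$. We show that the part of $Q^J(x,\cdot)$ on which all of $J$ is refreshed is at least $\gamma\phi_x^J$, where
\begin{equation}\label{eq:gamma}
\gamma=\frac1{G\kappa}\Big(\frac{N-1}{N+2G\kappa}\Big)^L .
\end{equation}
The argument is that of \citet{LDM} and \citet{ALV}, which \citet{SLM} adapted to blocks.

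Let $\beta_u=m_{u+1}(\cdot,x_{u+1})$ and $\beta_{t-1}(\cdot)=\int m_t(\cdot,z)g_t(z)\beta_t(z)\nu_t(\rmd z)$. Then $Z=\beta_{s-1}(x_{s-1})$ is the normalising constant of $\phi_x^J$. Put $T_t=\sum_j(g_t\beta_t)(X_t^j)$. Let $S_t=\sum_jg_t(X_t^j)$ for $t<u$, and $S_u=T_u$.

By symmetry, the $(N-1)^{|J|}$ index sequences that avoid the reference contribute equally. Together they contribute
\[
(N-1)^{|J|}Z\,\phi^J_x(\rmd x'_J)\,\E\prod_{t\in J}S_t^{-1},
\]
where the expectation is over the filter with particle $1$ pinned to $x'_J$ and particle $N$ pinned to $x_J$.

Take $v=u-h+1$ if $u<n$, and $v=u$ if $u=n$. By \eqref{eq:q} and (S-2), $\sup\beta_t\le\kappa\inf\beta_t$ for $s\le t\le v$. Also $\prod_{t=v}^uS_t\le G\kappa N^{u-v}T_v$. Indeed, if $u<n$ the left side is at most $(NG)^h\sigma_+$, while $T_v\ge N\sigma_-$.

For $s\le t<v$ we have $\sup g_{t+1}\beta_{t+1}\le G\kappa\inf\beta_t$. Bounding the two pinned particles in this way gives
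\[
\E[S_tT_{t+1}\mid\text{particles up to time }t]\le(N-2+2G\kappa)T_t ,
\]
and likewise $\E T_s\le(N-2+2G\kappa)Z$. Hence $\E\prod_tS_t\le G\kappa(N+2G\kappa)^{|J|}Z$, and Jensen's inequality gives \eqref{eq:gamma}.

\subsubsection{The blocked sampler}

Since $\theta=\gamma\kappa^{-4}\le\gamma$, property (A-2) follows from \eqref{eq:gamma}.

Put $O_j=J_j\cap J_{j+1}$, with $O_0=O_d=\emptyset$, and let $M_j=J_j\setminus(O_{j-1}\cup O_j)$. By (B-1) and (B-2), $M_j$ is a non-empty interval. The boundary indices of $J_j$ are $\max M_{j-1}$ and $\min M_{j+1}$, where these exist, and cell $j$ is $M_j\cup O_j$.

By (B-3), each boundary index of $J_j$ is at least $h$ steps from $M_j$. By \eqref{eq:q}, changing one boundary state changes the unnormalised marginal density of $\phi_x^{J_j}$ on $M_j$ by a factor in $[\kappa^{-1},\kappa]$. So this marginal dominates $\kappa^{-4}\pi_j$, where $\pi_j$ is its value for one fixed boundary condition.

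Consequently $Q^{J_j}$ dominates $\theta$ times the following \emph{flagged update}. Draw $x'_{M_j}$ from $\pi_j$. Then fill each of $O_{j-1}$ and $O_j$ from its conditional law given the two adjacent states, using separate random numbers. A flagged update reads no old value in $J_j$, and each boundary state influences only the overlap next to it. The residual update reads only $J_j$ and its boundary.

Suppose that $t$ lies in cell $j$, and that those of the blocks $j-1,j,j+1$ which exist are all flagged. No other block reads index $t$. The old value $x_t$ can be read only as a boundary state of $J_{j\pm1}$, before $J_j$ is updated. It then influences only the overlap of that block with $J_j$. No third block reads this overlap, and the update of $J_j$ overwrites it without reading it. So the result of the sweep does not depend on $x_t$. A window meets at most $\ell$ cells, which proves (A-1) with $\epsilon=\theta^{\ell+2}$.

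Now suppose that $B_i=1$. Blocks to the left of $J_i$ write only to the left of $M_i$. Blocks to its right read only indices from $\max M_i$ onwards. What $J_i$ writes on $M_i\cup O_i$ does not depend on anything to the left of $M_i$. Thus the new values to the right of $M_i$ are determined by the cells from $i$ onwards. The mirror statement holds on the left, and the two together give (A-3).

\subsubsection{PGAS}

Fix a residue class. Divide $I$ into the cells $\{a,\dots,a+\ell\}\cap I$, for $a\in I$ in the class, preceded if necessary by an initial piece without a flag.

Consider a full cell $\{a,\dots,b\}$, where $b=a+\ell$. Its \emph{record} consists of the particles at time $b$, their ancestral lines within the cell, and the indices of their ancestors at time $a-1$. Given the past, the law of the record depends only on the particles at time $a-1$ and on $x_{a:b}$. The output is obtained from the records and the final selection, which we assign to the last cell.

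Consider the event that $A_t^1=1$ for $\max(a,2)\le t<b$, and that $A_b^i=1$ for all $i\le N$. Write $z_t=X_t^1$ for $t<b$. Each required choice for a non-reference particle has conditional probability at least $1/(NG)$. The choice $A_b^N=1$ has conditional probability at least $m_b(z_{b-1},x_b)/(NG\sigma_+)$. On this event, the law of $z_{a:b-1}$ and $X_b^{1:N-1}$ therefore dominates
\[
\frac{(NG)^{-(\ell+N)}}{\sigma_+}\Big\{\prod_{t=a}^{b-1}m_t(z_{t-1},z_t)\nu_t(\rmd z_t)\Big\}m_b(z_{b-1},x_b)\prod_{i<N}m_b(z_{b-1},X_b^i)\nu(\rmd X_b^i).
\]

Put $e=a+h$, so that $b-e\ge h$. By (S-1), the prior density of $z_e$ given $z_{a-1}$ is at least $\sigma_-$, and so is $m_{e,b}(z_e,x_b)$. (For $a=1$, read the marginal prior density of $z_e$.) So the record dominates $\theta$ times the following flagged rule, carried out with separate random numbers.
\begin{enumerate}
\item Draw $z_e\sim\nu$.
\item Fill in the prior bridge from $X_{a-1}^1$ (or from $\nu_1$, if $a=1$) to $z_e$, and the prior bridge from $z_e$ to $x_b$.
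\item Draw $X_b^i$, $i<N$, independently from $m_b(z_{b-1},\cdot)\nu$. Give all $N$ particles at time $b$ the line $z_{a:b-1}$, descending from particle $1$ at time $a-1$.
\end{enumerate}
If $a+\ell>n$, let the record be the selected line on $\{a,\dots,n\}$ and its ancestor at time $a-1$. Requiring that this line use particle $1$ throughout costs a factor no smaller than $(NG)^{-(\ell+1)}\ge\theta$. The flagged rule then simulates the prior chain from $X_{a-1}^1$, or from $\nu_1$ if $a=1$.

A flagged rule does not read $x_{W_a}$, which proves (A-1). The events used above have probability at least $\theta$ and refresh index $a$. Since every index begins a window in some class, (A-2) follows.

For (A-3), use the class of $a=1$. If a cell is flagged, the output before it is the ancestral line of $X_{a-1}^1$, whatever happens later. The particles at its last time $b$ depend only on its own noise and on $x_b$, whatever happened earlier. This proves (A-3). \qed

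\subsection{Proofs of Lemmas~\ref{lem:filter} and~\ref{lem:couple}}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Parts (a) and (b) are standard \citep[see][]{DM}, and we give the short arguments.

(a) For $t\le r<t+k$ we can write $\Phi_{r,t+k}(\zeta)(y)=\zeta(a_r)/\zeta(b_r)$, for functions $0\le a_r\le G^k\sigma_+$ and $1\le b_r\le G^k$. Moreover,
\[
\Phi_{r+1,t+k}(\zeta_{r+1})=\Phi_{r,t+k}\Big(N^{-1}\sum\nolimits_j\delta_{X_r^j}\Big).
\]
Given $\F_{r-1}$, all but one of the $X_r^j$ are independent draws from $\zeta_r$. Telescope over $r$ and apply Hoeffding's inequality to each of the $k$ terms.

(b) The law $\Phi_{t,t+k}(\zeta)$ is obtained by reweighting $\zeta$ and then running a Markov chain for $k$ steps. By \eqref{eq:q}, the reweighting function varies by a factor of at most $G\kappa$, so reweighting multiplies distances by at most $2G\kappa$. The chain satisfies \eqref{eq:doeblin}, so it multiplies them by at most $(1-1/\kappa)^{\lfloor k/h\rfloor}$.

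(c) We have $\Phi_{t-h,t}(\zeta)(y)\ge2c_0$ for all $\zeta$ and $y$. By (a) and Markov's inequality,
\begin{equation}\label{eq:small}
\Prb(\zeta_t(y)<c_0\mid\F_{t-h-1})\le C_pN^{-p}\qquad\text{for all $y$ and $p$.}
\end{equation}
Integrating over $y$ gives the first claim. For the second, use \eqref{eq:small} at $y=x_t$ for the reference. Each other particle has density at most $\sigma_+$ given $\F_{t-1}$. A union bound, with $p=3$, finishes the proof.

(d) Define $u_1(z,y)=m_{r+1}(z,y)$ and
\[
u_{k+1}(z,y)=\frac1N\sum_{j<N}u_k(z,X_{r+k}^j)\,m_{r+k+1}(X_{r+k}^j,y).
\]
The function $u_k$ is $\F_{r+k-1}$-measurable and bounded by $\sigma_+^k$. The normalising sums in \eqref{eq:back} are at most $NG\sigma_+$. So the backward chain moves from $X_{r+h}^{j'}$ to $X_r^j$ with probability at least $u_h(X_r^j,X_{r+h}^{j'})/\{N(G\sigma_+)^h\}$.

Fix $z=X_r^j$, and let $\|\cdot\|_6$ be the $L^6$ norm conditional on $\F_{r-h}$. We claim that, for $k\le h$ and all $y$,
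\[
\big\|\big((c_0/2)^{k-1}m_{r,r+k}(z,y)-u_k(z,y)\big)_+\big\|_6\le CN^{-1/2}.
\]
This is trivial for $k=1$. By Hoeffding's inequality, $u_{k+1}(z,y)$ is within $CN^{-1/2}$ in this norm of
\[
\frac{N-1}N\int u_k(z,w)\,m_{r+k+1}(w,y)\,\zeta_{r+k}(w)\,\nu(\rmd w).
\]
By \eqref{eq:small}, $\|(c_0-\zeta_{r+k}(w))_+\|_6\le CN^{-1/2}$ for every $w$. Since $(N-1)/N\ge1/2$, Minkowski's inequality completes the induction.

Put $c_1=(c_0/2)^{h-1}\sigma_-/2$. The claim gives $\Prb(u_h(z,y)<c_1\mid\F_{r-h})\le CN^{-3}$. As in (c), the same bound holds with $y=X_{r+h}^{j'}$. A union bound over the $N^2$ pairs shows that, with conditional probability at least $1-C/N\ge1/2$, every entry of the $h$-step backward matrix is at least $c/N$. On that event $\tau_r\le1-c$, and (d) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
The existence of such a coupling reflects the fact that a Wasserstein-1 distance depends only on the difference of the two measures. We give a construction in the style of the filling scheme \citep{Rost}. It is defined by densities, and so is measurable in the parameters on which $\zeta$ and $\tilde\zeta$ depend.

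Let $\pi=\zeta^{\otimes r}$ and $\tilde\pi=\tilde\zeta^{\otimes r}$. Let $T$ be the kernel that couples each coordinate maximally. Then $\pi T=\tilde\pi$, and a move of $T$ from $\pi$ changes $r\tv{\zeta-\tilde\zeta}$ coordinates on average. Put $\pi_0=\pi\wedge\tilde\pi$ and $a=\rmd\pi_0/\rmd\tilde\pi$.

Draw $Z\sim\pi$. With probability $(\rmd\pi_0/\rmd\pi)(Z)$, set $\tilde Z=Z$. Otherwise run the chain $T$ from $Z$. After each move, continue with probability $a$, evaluated at the current point, and stop otherwise. Let $\tilde Z$ be the stopping point.

Let $\Lambda_j$ be the expected occupation measure of the starting points of the first $j$ moves. Then $\Lambda_0=0$ and $\Lambda_{j+1}=\pi-\pi_0+a\,(\Lambda_jT)$. By induction $\Lambda_j\le\pi$, so $\Lambda_\infty\le\pi$ and the chain stops almost surely. The stopping distribution is $(1-a)\Lambda_\infty T\le\tilde\pi-\pi_0$. The two sides have the same mass, so they are equal.

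Hence $\tilde Z\sim\tilde\pi$ and $\Prb(Z\ne\tilde Z)\le\tv{\pi-\tilde\pi}$, so the coupling is maximal. Finally, $\Lambda_\infty\le\pi$ shows that all the moves together change at most $r\tv{\zeta-\tilde\zeta}$ coordinates on average.
\end{proof}

\end{document}
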